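\documentclass[12pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}

\def\kkk{\null\hfill $\Box$\smallskip}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\def\BB{{\bf B}}
\def\CC{{\bf C}}
\def\DD{{\bf D}}
\def\KK{{\bf K}}
\def\MM{{\bf M}}
\def\PP{{\bf P}}
\def\TT{{\bf T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\proof}{{\noindent\bf Proof:{\ \ }}}

\title{Shortest billiard trajectories revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
D. Bezdek and K. Bezdek showed that in every convex body of $\E^d$ the length of a generalized billiard trajectory attains its minimum, and that all minimizers have period at most $d+1$. We give a short proof of this theorem that uses no Helly-type or separation theorem, no Lagrange multipliers and no approximation by smooth bodies. The reflection law is obtained by pushing a single vertex directly away from a point of the body. Also, in the plane we derive from one estimate their theorems on fat disk-polygons and on the $\eps$-rounded versions of those, together with their conjecture that the latter theorem holds for every $\eps$ up to the inradius.
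\end{abstract}

\section{Introduction}

A shortest closed billiard path in a convex body is also a shortest closed polygon that cannot be translated into the interior of the body. This principle was found by K. Bezdek and Connelly \cite{BC} in the plane and by D. Bezdek and K. Bezdek \cite{BB} in all dimensions. It has since become a standard tool in convex and symplectic geometry (see \cite{BMP} for a survey). The purpose of this paper is to reach the results of \cite{BB} by a more direct route.

Let $\CC$ be a convex body (a compact convex set with interior points) in $\E^d$, $d\ge 2$. By a {\it polygon} we mean a cyclic sequence $\PP=(p_1,\dots,p_m)$ of points, and its length is $l(\PP)=\sum_i|p_{i+1}-p_i|$, with indices taken modulo $m$. We call $\PP$ {\it proper} if no $p_i$ lies on the segment $[p_{i-1},p_{i+1}]$. A proper polygon is a {\it generalized billiard trajectory} of $\CC$, of {\it period} $m$, if each $p_i$ lies on a supporting hyperplane of $\CC$ orthogonal to the bisector of the angle $p_{i-1}p_ip_{i+1}$, and $p_i\in\CC$. (Properness is the usual convention that points subdividing a side do not count as vertices; see \cite{AB}.) The following is the main theorem of \cite{BB}.

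\begin{theorem}\label{zero}
Every convex body $\CC$ in $\E^d$, $d\ge 2$, has a shortest generalized billiard trajectory, and every such trajectory has period at most $d+1$.
\end{theorem}

The proof in \cite{BB} rests on Helly's theorem and on its Lemma~2.2, which provides a certifying family of supporting halfspaces for any finite set that cannot be translated into the interior of $\CC$. That lemma is proved first for smooth bodies and then by a limiting process. The simplest later proof that we know of is due to Akopyan, Balitskiy, Karasev and Sharipova \cite{ABKS}. It is written for smooth bodies and general norms, and it combines Helly's theorem, the same lemma of \cite{BB} and Lagrange multipliers. For non-smooth bodies in that setting see \cite{AB} and \cite{KR}.

We keep the minimization problem of \cite{BC} and \cite{BB}, but we do not need to produce supporting halfspaces. The new step is this: if a polygon in $\CC$ cannot be translated into the interior of $\CC$, then it keeps this property when one vertex is pushed directly away from a point of $\CC$. So, for a shortest such polygon, the push cannot decrease the length. To first order this is exactly the reflection law, at smooth and non-smooth points alike. The bound $d+1$ then comes from the linear dependence of $d+1$ vectors in $\E^d$.

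Zelditch \cite{Z} asked for which bodies the shortest trajectories have period $2$ (see also \cite{G}). In \cite{BB} this is studied for the following planar tables. A {\it fat disk-polygon} is an intersection of finitely many closed disks of radius $r$ whose centers have mutual distances at most $r$. By scaling we may take $r=1$. If $\DD$ is a convex body in $\E^2$ and $\eps\ge 0$ does not exceed its inradius, then $\DD(\eps)$ stands for the union of the closed disks of radius $\eps$ contained in $\DD$. In particular, $\DD(0)=\DD$.

\begin{theorem}\label{first}
Let $\DD\subset\E^2$ be the intersection of a non-empty family of closed unit disks, and suppose that its inradius is at least $1-1/\sqrt3$. Then for every $\eps$ between $0$ and the inradius of $\DD$, all shortest generalized billiard trajectories of $\DD(\eps)$ have period $2$.
\end{theorem}

By Jung's theorem \cite{BF}, a planar set of diameter at most $1$ lies in a disk of radius $1/\sqrt3$. If this is applied to the centers defining a fat disk-polygon, then the concentric disk of radius $1-1/\sqrt3$ lies in the disk-polygon. Thus we obtain the following.

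\begin{corollary}\label{second}
If $\DD$ is a fat disk-polygon, then for every $\eps$ between $0$ and the inradius of $\DD$, all shortest generalized billiard trajectories of $\DD(\eps)$ have period $2$.
\end{corollary}

The case $\eps=0$ is Theorem~1.2 of \cite{BB}, and the case of sufficiently small $\eps$ is Theorem~1.3 there. The full range of $\eps$ is Conjecture~1.4 of \cite{BB}, which to our knowledge has not been proved before. For the related case of domains of constant width, a short argument due mainly to Zaslavsky is given in \cite[Section~4]{Ba}. Like that argument and the one in \cite{BB}, our proof of Theorem~\ref{first} looks at the three points at unit distance from the vertices of a billiard triangle along its bisectors. The estimate we apply to them is different.

\section{Proof of Theorem~\ref{zero}}

Call a polygon {\it blocked} if no translate of it lies in the interior ${\rm int}\,\CC$ of $\CC$. For a proper polygon $\PP=(p_1,\dots,p_m)$ put
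$$u_i=\frac{p_{i+1}-p_i}{|p_{i+1}-p_i|},\qquad n_i=u_{i-1}-u_i .$$
Then $n_i\ne 0$ and $\sum_i n_i=0$. The vector $-n_i$ points along the bisector at $p_i$, and $\langle n_i,p_{i+1}-p_i\rangle<0$. Hence a proper polygon contained in $\CC$ is a generalized billiard trajectory if and only if
\begin{equation}\label{law}
\langle n_i,x-p_i\rangle\le 0\quad\mbox{for all $x\in\CC$ and all $i$.}
\end{equation}

The first claim of the next lemma is Lemma~2.3 of \cite{BB}, and we prove it as in \cite{ABKS}. The second claim is the elimination step from Carath\'eodory's theorem, which is applied to the vectors $n_i$ also in \cite[Section~3]{AB}.

\begin{lemma}\label{lemma1}
Every generalized billiard trajectory is blocked. If its period exceeds $d+1$, then it remains blocked after a suitable vertex is deleted.
\end{lemma}

\proof
By (\ref{law}), $p_i+t\in{\rm int}\,\CC$ implies $\langle n_i,t\rangle<0$. So, if $\sum_i\alpha_in_i=0$ with coefficients $\alpha_i\ge 0$ not all zero, then no translation moves all the vertices $p_i$ with $\alpha_i>0$ into ${\rm int}\,\CC$. Taking all $\alpha_i=1$ gives the first claim.

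If the period $m$ exceeds $d+1$, then there is a non-trivial relation $\sum_i\beta_in_i=0$ with $\beta_m=0$. Scale it so that its largest coefficient is $\beta_j=1$, and take $\alpha_i=1-\beta_i\ge 0$. As $\alpha_m=1$ and $\alpha_j=0$, the vertex $p_j$ can be deleted.
\kkk

\begin{lemma}\label{lemma2}
For each $m\ge 2$, the length attains a minimum $l_m$ on the blocked polygons with at most $m$ vertices, and it does so at a generalized billiard trajectory.
\end{lemma}

\proof
Two distant points form a blocked polygon. Being blocked is a closed condition on the vertices and is invariant under translations. So, fixing one vertex, we see by compactness that the minimum is attained. Let $\PP$ be a minimizer with the fewest vertices. It is not a single point. It is proper, because deleting a vertex that lies between its neighbors changes neither the length nor the convex hull. For $0<\lambda<1$ the polygon $\lambda\PP$ is shorter than $\PP$, so it has a translate in $\CC$. Letting $\lambda\to 1$ and using the compactness of $\CC$, we find that $\PP$ has a translate in $\CC$ too. Thus we may assume that $\PP\subset\CC$.

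Fix $i$ and $x\in\CC$. For $\delta>0$ let $\PP_\delta$ be obtained from $\PP$ by replacing $p_i$ with $p_i'=p_i+\delta(p_i-x)$. We claim that $\PP_\delta$ is blocked. Indeed, suppose that $\PP_\delta+t\subset{\rm int}\,\CC$. Each of the points
$$p_i+\frac{t}{1+\delta}=\frac{(p_i'+t)+\delta x}{1+\delta},\qquad
p_j+\frac{t}{1+\delta}=\frac{(p_j+t)+\delta p_j}{1+\delta}\quad(j\ne i)$$
is a convex combination, with positive weights, of a point of ${\rm int}\,\CC$ and a point of $\CC$. So all of them lie in ${\rm int}\,\CC$, although $\PP$ is blocked. This proves the claim. Hence $l(\PP_\delta)\ge l(\PP)$, and therefore
$$0\le\frac{d}{d\delta}\,l(\PP_\delta)\Big|_{\delta=0}=\langle u_{i-1}-u_i,\,p_i-x\rangle ,$$
which is (\ref{law}).
\kkk

Now we finish the proof. Deleting a vertex of a proper polygon makes it strictly shorter. So, by Lemma~\ref{lemma1}, a generalized billiard trajectory $\PP$ of period $m$ satisfies
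\begin{equation}\label{bounds}
l(\PP)\ge l_{d+1}\ \mbox{ if } m\le d+1,\qquad l(\PP)>l_{m-1}\ \mbox{ if } m>d+1 .
\end{equation}
Let $m>d+1$. As $l_m\le l_{m-1}$, it follows from (\ref{bounds}) that the trajectory of length $l_m$ given by Lemma~\ref{lemma2} has fewer than $m$ vertices, and so $l_m=l_{m-1}$. Thus $l_m=l_{d+1}$ for all $m\ge d+1$. Now (\ref{bounds}) says that every generalized billiard trajectory has length at least $l_{d+1}$, with strict inequality if its period exceeds $d+1$. By Lemma~\ref{lemma2} the length $l_{d+1}$ does occur. This proves Theorem~\ref{zero}.

\section{Proof of Theorem~\ref{first}}

Write $\KK=\DD(\eps)$, and let $\BB(c,r)$ be the closed disk with center $c$ and radius $r$. We need two elementary lemmas. For $\eps=0$ the first one is the known existence of supporting disks (see \cite{BLNP}).

\begin{lemma}\label{lemma3}
The set $\KK$ is a convex body, and if $v$ is an outer unit normal of $\KK$ at a boundary point $p$, then $\KK\subset\BB(p-v,1)$.
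\end{lemma}

\proof
Let $r=1-\eps\ge0$ and $\MM=\bigcap_c\BB(c,r)$, where $c$ runs over the centers of the disks defining $\DD$. Then $\MM$ is the set of centers of the disks of radius $\eps$ in $\DD$, so $\KK=\MM+\BB(0,\eps)$ is a convex body. The point $q=p-\eps v$ belongs to $\MM$ and maximizes $\langle\cdot,v\rangle$ on it. As $q-rv=p-v$, it is enough to show that $\MM\subset\BB(q-rv,r)$. This is clear for $r=0$, so let $r>0$, and place the origin at $q$.

Take $x\in\MM$ and $0<\lambda<1$, and set $\eta=\lambda(1-\lambda)|x|^2/(2r)$. For each center $c$,
$$|\lambda x-c|^2=(1-\lambda)|c|^2+\lambda|x-c|^2-\lambda(1-\lambda)|x|^2\le r^2-2r\eta ,$$
so $|\lambda x-c|\le r-\eta$. Hence $\lambda x+\eta v\in\MM$, and therefore $\lambda\langle x,v\rangle+\eta\le 0$. Dividing by $\lambda$ and letting $\lambda\to0$ we get $|x|^2+2r\langle x,v\rangle\le0$, that is, $|x+rv|\le r$.
\kkk

\begin{lemma}\label{lemma4}
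Let an acute triangle of circumradius $1$ have semiperimeter $s$ and inradius $\rho$, and let $w_1,w_2,w_3$ be the distances from its incenter to its vertices. Then
$$s>2+\rho,\qquad w_i>s-2,\qquad w_1+w_2+w_3\le s+\rho .$$
\end{lemma}

\proof
Let $\gamma_i$ be the angles, $a_i$ the opposite sides, and $b_i=s-a_i=\rho\cot(\gamma_i/2)$ the lengths of the tangents from the vertices to the incircle. The first inequality is classical. The area formulas $b_1b_2b_3=\rho^2s$ and $a_1a_2a_3=4\rho s$ give $b_1b_2+b_2b_3+b_3b_1=4\rho+\rho^2$, and hence
$$(b_1-\rho)(b_2-\rho)(b_3-\rho)=2\rho^2(s-2-\rho).$$
The left side is positive because $\gamma_i<\pi/2$. Next, $w_i>b_i\ge s-2$ because $a_i\le2$. Finally, $\tan y\le 4y/\pi$ on $[0,\pi/4]$, so
$$w_i=\frac{\rho}{\sin(\gamma_i/2)}=b_i+\rho\tan\frac{\gamma_i}{4}\le b_i+\frac{\rho\gamma_i}{\pi},$$
and it remains to sum over $i$.
\kkk

Let $w$ be the minimal width of $\KK$. A segment of length $w$ orthogonal to two parallel supporting lines at distance $w$ is blocked. So, by Lemma~\ref{lemma2} with $m=2$, there is a generalized billiard trajectory of $\KK$ of length at most $2w$. In view of Theorem~\ref{zero}, it suffices to show that $l(\PP)>2w$ for every generalized billiard trajectory $\PP=(p_1,p_2,p_3)$ of $\KK$.

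Define $u_i$ and $n_i$ as in Section~2, and put
$$c_i=p_i-\frac{n_i}{|n_i|},\qquad d_i=|c_{i+1}-c_i| .$$
By Lemma~\ref{lemma3}, $\KK\subset\BB(c_i,1)$ for each $i$. This has two consequences. First, $\KK$ lies in $\BB(c_i,1)\cap\BB(c_{i+1},1)$, and so in a strip of width $2-d_i$. Second, $\KK$ contains a largest disk of $\DD$, so the center $e$ of that disk satisfies $|c_i-e|\le1/\sqrt3$. This gives $\sum_i d_i^2\le3\sum_i|c_i-e|^2\le3$. Thus
\begin{equation}\label{centers}
d_i\le 2-w,\qquad d_1+d_2+d_3\le 3 .
\end{equation}

As $\PP$ is proper, it is a non-degenerate triangle, and $\sum_i|p_{i+1}-p_i|\,u_i=0$. So the triangle $\TT$ with vertices $u_1,u_2,u_3$ is inscribed in the unit circle and has the center of that circle in its interior. Hence $\TT$ is acute. Its side lengths are the numbers $|n_i|$. Let $z$ be its incenter, and let $s$, $\rho$ and $w_i=|u_i-z|$ be as in Lemma~\ref{lemma4}. Summing by parts twice we get
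\begin{align}
l(\PP)&=\sum_i\langle u_i,p_{i+1}-p_i\rangle=\sum_i\langle n_i,p_i\rangle=2s+\sum_i\langle n_i,c_i\rangle\nonumber\\
&=2s+\sum_i\langle u_i-z,c_{i+1}-c_i\rangle\ \ge\ 2s-\sum_i w_id_i .\label{length}
\end{align}
Put $\tau=(s+\rho-2)/3$. By Lemma~\ref{lemma4} we have $0<\tau<s-2<w_i$ and $\sum_i(w_i-\tau)\le2$. So (\ref{centers}) yields
$$\sum_i w_id_i=\sum_i(w_i-\tau)d_i+\tau\sum_i d_i\le 2(2-w)+3\tau=s+\rho+2-2w .$$
Together with (\ref{length}) this gives
$$l(\PP)\ge 2w+(s-2-\rho)>2w ,$$
and the proof of Theorem~\ref{first} is complete.

\end{document}
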